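\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{centertableaux,boxsize=1.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\di}{\mathcal{D}}
\newcommand{\dis}{\mathfrak{D}}
\newcommand{\rdis}{\mathfrak{D}^{\mathrm{rev}}}
\newcommand{\yqk}{\mathfrak{Y}}
\newcommand{\qkey}{\mathfrak{Q}}
\newcommand{\yqs}{\mathscr{S}}
\newcommand{\SSIF}{\mathrm{SSIF}}
\newcommand{\YSSF}{\mathrm{YSSF}}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\flatten}{flat}

\begin{document}

\title{Expanding dual immaculate slide polynomials without insertion}
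\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mason and Searles that
dual immaculate slide polynomials expand in Young quasi-key polynomials with
coefficients counting dual immaculate recording fillings. Insertion, its
inverse, and the fundamental slide expansions are all replaced by one
commutation relation between an operator that adds boxes to a composition and
an operator that removes them. The same argument yields the
Allen--Hallam--Mason expansion of the dual immaculate quasisymmetric functions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The \emph{Schur functions} have several analogues among the quasisymmetric
functions. Two of these are the \emph{dual immaculate} basis $\{\di_\alpha\}$
of \cite{BBSSZ14} and the \emph{Young quasisymmetric Schur} basis
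$\{\yqs_\alpha\}$ of \cite{LMvW13}, a variant of the quasisymmetric Schur basis
of \cite{HLMvW11a}. Each is generated by tableaux of composition shape. Using
an analogue of Schensted insertion, Allen, Hallam and Mason \cite{AHM18} showed
that the first basis expands positively in the second, and Lee and Oh
\cite{LO25} later used insertion to realize this positivity by filtrations of
$0$-Hecke modules.

Both bases lift to the polynomial ring. The quasisymmetric Schur functions lift
to the \emph{quasi-key polynomials} $\qkey_b$ of \cite{AS18}. Mason and Searles
\cite{MS20} introduced the \emph{Young quasi-key polynomials} $\yqk_b$ and the
\emph{dual immaculate slide polynomials} $\dis_a$, and their main result
extends the expansion of \cite{AHM18} to these families.

\begin{theorem}[{\cite[Theorem 1.3]{MS20}}]\label{thm:main}
For every weak composition $a$ of length $\ell$,
\[\dis_a=\sum_b c_{a,b}\,\yqk_b .\]
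Here $b$ runs over weak compositions of length $\ell$, and $c_{a,b}$ counts the
\emph{dual immaculate recording fillings} having shape $b$ and \emph{row strip
shape} $\rev(a)$ (Definition~\ref{def:DIRF}).
\end{theorem}

The proof in \cite{MS20} first expands both families in Young fundamental slide
polynomials. It then extends the insertion algorithm of \cite{AHM18}, shows
that the extension preserves weak descent compositions, and inverts it. Along
the way it relies on the analysis in \cite{AHM18} of bumping paths, recording
tableaux and reverse insertion.

In this paper we prove Theorem~\ref{thm:main} from the definitions, with none
of these ingredients. We observe that the fillings generating $\yqk_b$ are
built by an operator $A(x)$ that adds boxes from left to right, while recording
fillings are taken apart by an operator $B(y)$ that removes boxes from right to
left. The theorem then comes down to the following relation.

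\begin{theorem}\label{thm:commute}
The operators $A(x)$ and $B(y)$ (Definition~\ref{def:AB}) satisfy
\[B(y)A(x)=\frac{1}{1-xy}\,A(x)B(y).\]
\end{theorem}

To prove it, we only need to compare adding one box and removing one box in
the two possible orders. The factors $(1-xy)^{-1}$ that it produces assemble
into the rows of the fillings generating $\dis_a$. The argument is an identity
of generating functions, so unlike \cite{MS20} it does not exhibit a bijection.

The method of deducing Cauchy identities from relations between one-box
operators is due to Fomin \cite{Fom95}. Apart from our treatment of the first
column, the box removing operators are those of the Pieri rule in
\cite{HLMvW11a}, and the box adding operators come from \cite{BLvW11,Tew14}.
The work closest to ours in method is that of van Willigenburg \cite{vW19}. She
found the one-box relations between these two families, noted that they differ
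from Fomin's so that his commutation theorem does not apply, and proved by a
separate matching argument an identity in which a single box is added. The
additional step taken here is the local identity~\eqref{eq:local}, which
handles any number of added boxes at once. We prove every relation that we use,
and no cited result enters the proofs.

\subsection{Organization}

Section~\ref{sec:background} defines the objects appearing in
Theorem~\ref{thm:main}. In Section~\ref{sec:commute} we introduce the operators
and prove Theorem~\ref{thm:commute}. In Section~\ref{sec:triples} we translate
the two triple rules into statements about these operators. In
Section~\ref{sec:main} we prove Theorem~\ref{thm:main}, and obtain its reverse
form and the theorem of \cite{AHM18} as corollaries. As in \cite{MS20},
\emph{tableaux} have composition shape and \emph{fillings} have weak
composition shape.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
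\section{Background on fillings and tableaux}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\ell$ and write $[\ell]=\{1,\ldots,\ell\}$. A \emph{weak composition} is a
finite list of nonnegative integers, and a \emph{composition} is one without
zeros; the empty composition is $\varnothing$. Reading a weak composition $a$
backwards gives $\rev(a)$, and deleting its zeros gives $\flatten(a)$.

The diagram $D(a)$ consists of the boxes $(r,j)$ with $1\le j\le a_r$, where
rows $r$ are numbered from the bottom and columns $j$ from the left. For a
filling $T$ of $D(a)$, we write $T(r,j)$ for the entry in box $(r,j)$, and set
$T(r,j)=\infty$ when $(r,j)\notin D(a)$. The monomial $x^T$ is the product of
$x_{T(r,j)}$ over all boxes of $D(a)$.

\begin{definition}\label{def:fillings}
For $a$ of length $\ell$, the set $\SSIF(a)$ of \emph{semistandard immaculate
fillings} consists of the maps $T:D(a)\to[\ell]$ such that
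\begin{enumerate}[leftmargin=1.5cm]
\item[(I1)] each row is weakly increasing;
\item[(I2)] the first column is strictly increasing upwards;
\item[(I3)] every entry of row $r$ is at least $r$.
\end{enumerate}
The subset $\YSSF(a)$ of \emph{Young semi-skyline fillings} is cut out by the
triple rule
\begin{enumerate}[leftmargin=1.5cm]
\item[(Y)] if $(r,j)\in D(a)$, $j\ge2$, $s>r$ and $T(s,j-1)\le T(r,j)$, then
$T(s,j)<T(r,j)$.
\end{enumerate}
The \emph{dual immaculate slide polynomial} and the \emph{Young quasi-key
polynomial} are
\[\dis_a=\sum_{T\in\SSIF(a)}x^T
\qquad\text{and}\qquad
\yqk_a=\sum_{T\in\YSSF(a)}x^T.\]
\end{definition}

\begin{remark}\label{rmk:conventions}
In \cite{MS20}, a Young semi-skyline filling is also required to have no
repeated entry in a column. This follows from (I2) for the first column, and
from (I1) and (Y) for the others. Also, $\dis_a$ and $\yqk_a$ are introduced
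there as $\rdis_{\rev(a)}(x_\ell,\ldots,x_1)$ and
$\qkey_{\rev(a)}(x_\ell,\ldots,x_1)$, where $\rdis$ denotes the reverse dual
immaculate slide polynomial. The fillings that generate $\rdis$ and $\qkey$ are
exactly those above, turned upside down and with each entry $i$ replaced by
$\ell+1-i$, so the definitions agree.
\end{remark}

\begin{definition}\label{def:DIRF}
A \emph{dual immaculate recording filling} (DIRF) of shape $b$ is a bijection
$Q:D(b)\to[n]$ such that
\begin{enumerate}[leftmargin=1.5cm]
\item[(R1)] each row is increasing;
\item[(R2)] an entry $i+1$ outside the first column lies strictly to the right
of $i$;
\item[(R3)] the first column is decreasing upwards;
\item[(R4)] if $(r,j)\in D(b)$, $s<r$ and $Q(s,j)<Q(r,j)$, then
$Q(s,j+1)<Q(r,j)$.
\end{enumerate}
Cutting the sequence $1,2,\ldots,n$ just before each entry of the first column
divides it into \emph{row strips}, one beginning in each nonempty row. Let
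$a_r$ be the length of the row strip beginning in row $r$, with $a_r=0$ if that
row is empty. The \emph{row strip shape} of $Q$ is then $\rev(a)$. We write
$c_{a,b}$ for the number of DIRFs of shape $b$ and row strip shape $\rev(a)$.
\end{definition}

\begin{ex}\label{ex:DIRF}
There are two DIRFs with row strip shape $\rev(2,0,3,0)$, namely
\[\begin{ytableau}1&2&3\\ \none\\ 4&5\end{ytableau}
\qquad\text{and}\qquad
\begin{ytableau}1&2&3&5\\ \none\\ 4\end{ytableau}\ .\]
Thus Theorem~\ref{thm:main} asserts that
$\dis_{(2,0,3,0)}=\yqk_{(2,0,3,0)}+\yqk_{(1,0,4,0)}$.
\end{ex}

Of all these conditions, only (I3) is affected by deleting empty rows. We
therefore set it aside until the last step, and keep track of the first column
instead. For a composition $\alpha$, a map $T:D(\alpha)\to[\ell]$ is an
\emph{immaculate tableau} if it satisfies (I1) and (I2), and a \emph{Young
composition tableau} if it also satisfies (Y). Given $C\subseteq[\ell]$, let
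$I_{\alpha,C}$ (respectively, $Y_{\alpha,C}$) be the sum of $x^T$ over the
immaculate (respectively, Young composition) tableaux of shape $\alpha$ whose
set of first-column entries is $C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adding and removing strips commute up to a scalar}\label{sec:commute}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The goal of this section is Theorem~\ref{thm:commute}. We identify a
composition with its diagram. All operators act linearly on the free abelian
group spanned by the compositions, and products act from right to left.

\begin{definition}\label{def:operators}
Define operators $t_j$, $d_j$ and $z_j$ as follows, where an operation that
cannot be carried out gives $0$.
\begin{itemize}
\item $t_1$ creates a new top row of length $1$. For $j\ge2$, $t_j$ adds a box
to the highest row of length $j-1$.
\item $d_1$ deletes the bottom row, provided that it has length $1$. For
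$j\ge2$, $d_j$ removes a box from the lowest row of length $j$.
\item For $j\ge1$, $z_j$ fixes the compositions with no row of length $j$, and
sends all others to $0$.
\end{itemize}
\end{definition}

\begin{ex}
If $\beta=(2,1,2)$, then $t_1\beta=(2,1,2,1)$, $t_3\beta=(2,1,3)$,
$d_2\beta=(1,1,2)$ and $d_1\beta=0$.
\end{ex}

For indices at least $2$, parts (a) and (b) of the next lemma are equivalent to
relations in \cite[Section 2.3]{vW19}.

\begin{lemma}\label{lem:relations}
The following relations hold.
\begin{enumerate}
\item[(a)] $d_it_j\beta=t_jd_i\beta$ if $i\ne j$, and also if $i=j=1$ and
$\beta\ne\varnothing$.
\item[(b)] $d_jt_j-z_j=t_jd_j-z_{j-1}$ for $j\ge2$.
\item[(c)] $d_1z_1=0$, and $d_jz_j=z_jt_j=t_jz_{j-1}=z_{j-1}d_j=0$ for $j\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A new top row of length $1$ has no effect on the action of $d_i$, unless
$i=1$ and $\beta=\varnothing$. This settles $j=1$. If $i=1<j$, both sides
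vanish unless $\beta=(1,\gamma)$, and then both equal $t_j\gamma$. (If $t_j$
lengthens the bottom row of $(1,\gamma)$, then $d_1t_j\beta=0=t_j\gamma$.)

Now let $i,j\ge2$ be distinct. Neither operator creates a row of the length
that the other seeks, so they act independently unless both seek the same
length $i=j-1$. In that case both sides vanish if $\beta$ has fewer than two
rows of length $i$. Otherwise both lengthen the highest such row and shorten
the lowest.

(b) Suppose that some row of length $j$ in $\beta$ lies below some row of
length $j-1$. Then $z_j\beta=z_{j-1}\beta=0$, and in either order $d_j$ and
$t_j$ shorten the lowest row of $\beta$ of length $j$ and lengthen the highest
row of $\beta$ of length $j-1$.

Otherwise, every row of length $j-1$ lies below every row of length $j$. Then
whichever of $t_j$ and $d_j$ acts first, if it can act at all, is undone by the
other. Hence $d_jt_j\beta=(1-z_{j-1})\beta$ and $t_jd_j\beta=(1-z_j)\beta$, and
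both sides of (b) give $(1-z_{j-1}-z_j)\beta$.

(c) The operator $d_1$ needs a row of length $1$. For $j\ge2$, $d_j$ needs a
row of length $j$ and leaves one of length $j-1$, while $t_j$ does the
opposite.
\end{proof}

\begin{definition}\label{def:AB}
Set
\[A(x)=\cdots(1+xt_3)(1+xt_2),\qquad
B(y)=yd_1\,(1+yd_2)(1+yd_3)\cdots.\]
\end{definition}

Only finitely many $t_j$ and $d_j$ are nonzero on any given composition. Thus
$A(x)$ and $B(y)$ are well defined on formal power series whose coefficients
are finite linear combinations of compositions.

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
For $j\ge2$ we have the local identity
\begin{equation}\label{eq:local}
(1+yd_j)(1-xyz_j)(1+xt_j)=(1+xt_j)(1-xyz_{j-1})(1+yd_j).
\end{equation}
Indeed, by Lemma~\ref{lem:relations}(c) its two sides expand to
\[1+xt_j+yd_j+xy(d_jt_j-z_j)
\quad\text{and}\quad
1+xt_j+yd_j+xy(t_jd_j-z_{j-1}),\]
and these agree by Lemma~\ref{lem:relations}(b).

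Let $A_N$ and $B_N$ be the products $A(x)$ and $B(y)$ with the factors of index
greater than $N$ omitted. We claim that
\begin{equation}\label{eq:truncated}
B_N(1-xyz_N)A_N=A_NB_N .
\end{equation}
For $N=1$ this says $d_1z_1=0$. For $N\ge2$, we use \eqref{eq:local},
Lemma~\ref{lem:relations}(a) and induction, in that order:
\begin{align*}
B_N(1-xyz_N)A_N
&=B_{N-1}(1+xt_N)(1-xyz_{N-1})(1+yd_N)A_{N-1}\\
&=(1+xt_N)\,B_{N-1}(1-xyz_{N-1})A_{N-1}\,(1+yd_N)\\
&=(1+xt_N)\,A_{N-1}B_{N-1}\,(1+yd_N)=A_NB_N.
\end{align*}

Finally, apply \eqref{eq:truncated} to a composition with $n$ boxes and take
the coefficient of $x^m$, where $N>n+m$. No row of length $N$ or more can
arise, so $z_N$ acts as the identity and the omitted factors contribute
nothing. Hence $(1-xy)B(y)A(x)=A(x)B(y)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The triple rules describe the operators}\label{sec:triples}
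%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now check that rule (Y) is the word ``highest'' in the definition of $t_j$,
and that rule (R4) is the word ``lowest'' in the definition of $d_j$. Such
readings of the triple rules appear for standard composition tableaux in
\cite{BLvW11}, and for recording tableaux in \cite{AHM18}.

For $C\subseteq[\ell]$, define
\[G_C=V_\ell\cdots V_2V_1\varnothing,
\qquad\text{where}\quad
V_i=\begin{cases}A(x_i)\,x_it_1&\text{if }i\in C,\\
A(x_i)&\text{if }i\notin C.\end{cases}\]

\begin{lemma}\label{lem:young}
We have $G_C=\sum_\beta Y_{\beta,C}\,\beta$, summed over compositions $\beta$
with $|C|$ parts.
\end{lemma}

\begin{proof}
Build a diagram from $\varnothing$ one box at a time, each box starting a new
top row or extending an existing row. Label the boxes by elements of $[\ell]$
so that the successive pairs (label, column) strictly increase in lexicographic
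order. Call such a process a \emph{growth}. Keeping only the final labelled
diagram $T$ is a bijection from growths to immaculate tableaux with no repeated
entry in a column. Its inverse lists the boxes in order of their entries,
breaking ties from left to right.

Consider the moment just before a box $(r,j)$ with $j\ge2$ is added, and let
$s>r$. The box $(s,j-1)$ is present if and only if $T(s,j-1)\le T(r,j)$, and
the box $(s,j)$ is present if and only if $T(s,j)<T(r,j)$. So (Y) says exactly
that no row above row $r$ has length $j-1$ at this moment; that is, the box is
added by $t_j$.

Young composition tableaux have no repeated entry in a column
(Remark~\ref{rmk:conventions}). Those with first column $C$ therefore
correspond to the growths in which, for each $i$, the boxes labelled $i$ are
added by operators $t_j$ with strictly increasing indices, $t_1$ being used
exactly when $i\in C$. These are the nonzero terms in the expansion of $G_C$,
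and the term for $T$ carries the monomial $x^T$.
\end{proof}

\begin{ex}
The Young composition tableau
\[\begin{ytableau}2&2&4\\1&4\end{ytableau}\]
corresponds to the term
$(x_4t_3)(x_4t_2)(x_2t_2)(x_2t_1)(x_1t_1)\varnothing=x_1x_2^2x_4^2\cdot(2,3)$
of $G_{\{1,2\}}$.
\end{ex}

\begin{lemma}\label{lem:recording}
If the composition $\beta$ has $k$ parts, then
\[B(y_k)\cdots B(y_1)\,\beta
=\sum_\alpha c_{\alpha,\beta}\,y^\alpha\,\varnothing,\]
summed over compositions $\alpha$ with $k$ parts, where
$y^\alpha=y_1^{\alpha_1}\cdots y_k^{\alpha_k}$.
\end{lemma}

\begin{proof}
Bijections $Q:D(\beta)\to[n]$ satisfying (R1) correspond to the ways of
emptying $D(\beta)$ by repeatedly removing the last box of a row: remove the
entries $n,n-1,\ldots,1$ in turn. We refer to rows by their indices in $\beta$.

Condition (R3) says that the rows disappear from the bottom up; that is, each
box of the first column is removed by $d_1$. It makes (R4) vacuous for $j=1$.
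Just before a box $(r,j)$ with $j\ge2$ is removed, a row $s<r$ has length $j$
if and only if $Q(s,j)<Q(r,j)<Q(s,j+1)$. So (R4) says exactly that this box is
removed by $d_j$. Lastly, (R2) says that each removal from a column $j\ge2$ is
followed by a removal from a column of smaller index.

The DIRFs of shape $\beta$ therefore correspond to the words $W_k\cdots W_1$
that take $\beta$ to $\varnothing$, where each $W_s$ has the form
$d_1d_{j_1}\cdots d_{j_m}$ with $m\ge0$ and $1<j_1<\cdots<j_m$. The factor
$W_s$ removes the row strip beginning in row $s$. The possible words $W_s$,
weighted by $y_s^{m+1}$, are the terms of $B(y_s)$. Since any product
$W_k\cdots W_1$ contains $d_1$ exactly $k$ times, it takes $\beta$ either to
$\varnothing$ or to $0$, and the formula follows.
\end{proof}

\begin{ex}
With its empty rows deleted, the second DIRF of Example~\ref{ex:DIRF}
corresponds to the word $(d_1d_2d_3)(d_1d_4)$. This word takes $(1,4)$ to
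$\varnothing$ and has weight $y_1^2y_2^3$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recording fillings give the Young quasi-key expansion}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first prove the expansion for each choice of first column.

\begin{proposition}\label{prop:column}
If $\alpha$ is a composition with $k$ parts and
$C=\{p_1<\cdots<p_k\}\subseteq[\ell]$, then
\[I_{\alpha,C}=\sum_\beta c_{\alpha,\beta}\,Y_{\beta,C},\]
summed over compositions $\beta$ with $k$ parts.
\end{proposition}

\begin{proof}
For $k=0$ both sides are $1$, so let $k\ge1$ and $p=p_1$. Since
$A(x)\varnothing=\varnothing$ and $t_1\varnothing=(1)$, we have
\[G_C=x_p\,V_\ell\cdots V_{p+1}A(x_p)\,(1),
\qquad
G_{C\setminus\{p\}}=V_\ell\cdots V_{p+1}A(x_p)\,\varnothing.\]
Apply $B(y)$ to the first expression and move it to the right. It passes each
$t_1$ freely by Lemma~\ref{lem:relations}(a), because the compositions involved
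are nonempty and remain so under $d_2,d_3,\ldots$. It passes each $A(x_i)$ at
the cost of a factor $(1-x_iy)^{-1}$, by Theorem~\ref{thm:commute}. At the end
it meets the composition $(1)$, and $B(y)(1)=y\,\varnothing$. Therefore
\begin{equation}\label{eq:peel}
B(y)\,G_C=\frac{x_py}{\prod_{i=p}^{\ell}(1-x_iy)}\;G_{C\setminus\{p\}}.
\end{equation}

The scalar in \eqref{eq:peel} is the generating function for a weakly
increasing row with entries in $[\ell]$ and first entry $p$, where $y$ records
the length. Once the first column of an immaculate tableau is fixed, its rows
can be chosen independently. Iterating \eqref{eq:peel} thus gives
\begin{equation}\label{eq:kernel}
B(y_k)\cdots B(y_1)\,G_C
=\prod_{s=1}^k\frac{x_{p_s}y_s}{\prod_{i=p_s}^{\ell}(1-x_iy_s)}\;\varnothing
=\sum_\alpha I_{\alpha,C}\,y^\alpha\,\varnothing.
\end{equation}
By Lemmas~\ref{lem:young} and~\ref{lem:recording}, the left side equals
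$\sum_{\alpha,\beta}c_{\alpha,\beta}\,Y_{\beta,C}\,y^\alpha\,\varnothing$. Now
compare coefficients of $y^\alpha$.
\end{proof}

To obtain $\dis_a=\sum_bc_{a,b}\yqk_b$, it remains to restore the empty rows
and condition (I3).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r_1<\cdots<r_k$ be the positions of the nonzero parts of $a$, and let
$\alpha=\flatten(a)$. By the definition of row strip shape, $c_{a,b}=0$ unless
the nonzero parts of $b$ occupy these same positions. The weak compositions $b$
with this property correspond bijectively to the compositions
$\beta=\flatten(b)$ with $k$ parts, and deleting empty rows shows that
$c_{a,b}=c_{\alpha,\beta}$.

For a filling of $D(a)$ or $D(b)$ with weakly increasing rows and first column
$C=\{p_1<\cdots<p_k\}$, condition (I3) says that $p_s\ge r_s$ for all $s$.
Deleting empty rows therefore gives
\[\dis_a=\sum_C I_{\alpha,C}
\qquad\text{and}\qquad
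\yqk_b=\sum_C Y_{\beta,C},\]
where both sums run over the $k$-element sets $C\subseteq[\ell]$ satisfying
these inequalities. Summing Proposition~\ref{prop:column} over these sets
proves the theorem.
\end{proof}

\begin{remark}
Equation~\eqref{eq:peel} is a rule of Pieri type. Related rules for Demazure
atoms are proved by insertion in \cite{HLMvW11b} and by vertex models in
\cite{Mil25}. When $C=[\ell]$, the product in \eqref{eq:kernel} is, up to a
monomial, the kernel $\prod_{s\le i}(1-x_iy_s)^{-1}$ of Lascoux's nonsymmetric
Cauchy identity \cite{Las03}. Ehrhard \cite{Ehr23} reproves that identity by
insertion, and extracts coefficients from it, as we do above, to expand
complete flagged homogeneous polynomials in key polynomials and in Demazure
atoms.
\end{remark}

We close with the reverse form of the theorem and its quasisymmetric
predecessor.

\begin{cor}[\cite{MS20}]
For every weak composition $a$, we have
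$\rdis_a=\sum_b c_{\rev(a),\rev(b)}\,\qkey_b$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\rev(a)$ and reverse the variables, as in
Remark~\ref{rmk:conventions}.
\end{proof}

\begin{cor}[{\cite[Theorem 1.1]{AHM18}}]
For every composition $\alpha$, we have
$\di_\alpha=\sum_\beta c_{\alpha,\beta}\,\yqs_\beta$.
\end{cor}

\begin{proof}
The functions $\di_\alpha$ and $\yqs_\beta$ are the generating functions for
immaculate tableaux and Young composition tableaux with arbitrary positive
entries. If $\alpha$ has $k$ parts, sum Proposition~\ref{prop:column} over all
$k$-element subsets of $[\ell]$, and let $\ell\to\infty$.
\end{proof}

\end{document}
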